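\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}
\usepackage{algorithm,algpseudocode}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\sd}{\mathbin{\triangle}}
\allowdisplaybreaks

\begin{document}
\title{A Parallel Approximation Scheme for Matroid Parity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study matroid parity in arbitrary matroids, for algorithms that make their rank queries in a few parallel rounds.

For every fixed $\eps>0$, we give a randomized $(1-\eps)$-approximation that uses polynomially many queries and polylogarithmically many rounds. The approximation scheme of Lee, Sviridenko and Vondr\'ak for this problem is sequential. To our knowledge, no algorithm with polylogarithmically many rounds was known to beat the greedy ratio of $1/2$.

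More generally, we obtain a $(2/k-\eps)$-approximation for matching in a $k$-polymatroid, with the same type of bounds for every fixed $k$. This covers matroid $k$-parity, $k$-matchoids and the intersection of $k$ matroids, and it doubles the greedy guarantee.
\end{abstract}

\section{Introduction}

In the \emph{matroid parity} problem, the elements of a matroid are split into pairs, and we want as many pairs as possible whose union is independent. Lawler~\cite{Law76} proposed the problem as a common generalization of graph matching and matroid intersection. With blocks of size $k$ in place of pairs, it is called \emph{matroid $k$-parity}, and it contains $k$-set packing and the intersection of $k$ matroids.

Lov\'asz~\cite{Lov80} solved matroid parity in polynomial time for linearly represented matroids. For a matroid given by an oracle, an exact solution needs exponentially many queries~\cite{JK82,Lov81}. The greedy algorithm gives a $1/k$-approximation for matroid $k$-parity. Lee, Sviridenko and Vondr\'ak~\cite{LSV13} improved this to $2/k-\eps$ by local search, which is an approximation scheme when $k=2$. For large $k$, Hajiaghayi and Mittal~\cite{HM26} recently showed that the best ratio with polynomially many queries is asymptotically $4/k$. These algorithms are sequential. Local search, for instance, gains one block per step.

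The study of matroid problems with parallel oracle access goes back to Karp, Upfal and Wigderson~\cite{KUW88}. They showed that finding a basis takes polynomially many rounds of independence queries, but only one round of rank queries. Narayanan, Saran and Vazirani~\cite{NSV94} gave $\mathbf{RNC}$ algorithms for matroid union, intersection and matching in the linear case, and they asked what is possible for matroids given by oracles. Exact algorithms are ruled out, since matroid intersection already needs $\widetilde\Omega(n^{1/3})$ rounds of rank queries~\cite{CCK21}.

For approximation algorithms, there are two relevant lines of work. The first parallelizes the greedy algorithm. Balkanski, Rubinstein and Singer~\cite{BRS19} and Chekuri and Quanrud~\cite{CQ19} obtain greedy-type guarantees under several matroid constraints in polylogarithmically many rounds, even for submodular objectives. The second is specific to two matroids. The auction algorithm of Blikstad and Tu~\cite{BT25} and the sparsification of Quanrud~\cite{Qua24} reduce $(1-\eps)$-approximate matroid intersection to a small number of basis computations. Their analyses rest on Edmonds' min-max theorem, which has no known counterpart for parity in general matroids.

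This leaves a basic question open. Can matroid parity in general matroids be approximated within $1-\eps$, or even better than $1/2$, in polylogarithmically many rounds? The same question arises for the ratio $1/k$ and the intersection of $k\ge3$ matroids.

\subsection{Our techniques and contributions}

We answer both questions positively by showing that local search can be carried out in parallel.

The difficulty is that improving moves interact. A move both adds and removes blocks, so applying one move can invalidate others and can also create new ones. Parallel greedy algorithms make progress by discarding candidates that have become useless. In local search, a discarded move may be needed later. A large collection of individually improving moves may also be worth only one unit in total, because they all rely on the same rank-one flat.

We make two changes. First, we allow infeasible solutions and optimize a \emph{smoothed objective}, in which the solution is subjected to random deletions at many different rates. Second, we score each move pessimistically. Its additions are evaluated as if all competing additions had been made, and its removals as if all competing removals had been made. Evaluating a step at a point that dominates its outcome, so that diminishing returns can only understate the gain, is a device of Ene, Nguy\~{\^{e}}n and Vladu~\cite{ENV19}. Our two-sided version makes the scores monotone, so we can build a batch of compatible moves by the adaptive sequencing method of~\cite{KUW88,BRS19}. As in~\cite{CQ19}, rejected samples are kept in the set on which we condition. The smoothing ensures that the pessimism costs little when the batch is small.

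The main work is to show that the smoothed objective has no bad local optima (Theorem~\ref{thm:exchange}). We follow the outline of~\cite{LSV13}: walk toward the optimum through large steps that do not change the objective, and then shrink the walk to a bounded move. Applied after each outcome of the deletions, that argument gives a move that depends on the outcome. We need one move that works for most outcomes. We obtain it by arranging samples of the deletions in a tree and transferring the shrunken steps from a node to its descendants.

\subsection{Our results}

A \emph{$k$-polymatroid} on a ground set $E$ is a monotone submodular function $f:2^E\to\mathbb Z_{\ge0}$ with $f(\emptyset)=0$ and $f(\{e\})\le k$ for all $e$. A set $S$ is a \emph{matching} if $f(S)=k|S|$. We write $n=|E|$, and $\nu$ for the maximum size of a matching.

\begin{theorem}\label{thm:main}
For every fixed $k\ge2$ and $\eps>0$, there is a randomized algorithm that, given a value oracle for a $k$-polymatroid, has the following guarantees:
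\begin{itemize}
\item It always returns a matching, and with probability at least $1-2/n$ the matching has size at least $(2/k-\eps)\nu$;
\item It makes $O(n^c)$ queries in $O(\log^c n)$ rounds, where $c=k^{2^{O(1/\eps)}}$;
\item The computation between rounds takes polynomial work and polylogarithmic depth.
\end{itemize}
The constants in the resource bounds depend on $k$ and $\eps$.
\end{theorem}

\begin{corollary}\label{cor:apps}
For fixed $k$ and $\eps$, polynomially many rank or value queries in polylogarithmically many rounds suffice to find, with high probability:
\begin{itemize}
\item a $(1-\eps)$-approximation for matroid parity;
\item a $(2/k-\eps)$-approximation for matroid $k$-parity, $k$-matroid intersection and $k$-matchoids;
\item a $(1+\eps)$-approximation for the minimum spanning set of a $2$-polymatroid.
\end{itemize}
\end{corollary}

These ratios match those of the sequential algorithm of~\cite{LSV13}. All of our results are for unit weights, and we do not reach the sequential ratio of~\cite{HM26} for large $k$. We have not tried to optimize $c$, and we do not know whether the exponent of $\log n$ can be made independent of $\eps$.

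\section{Preliminaries}

We fix $k\ge2$ and $0<\eps<1/k$, and we prove the ratio $2/k-2\eps$. We assume that $n\ge2$ and $\nu\ge1$. From here on, $O(\cdot)$ hides factors that depend only on $k$ and $\eps$. In each round, the algorithm asks a batch of queries that may depend on the answers from earlier rounds.

\medskip
{\bf Basic notation.}
We write $+$ and $-$ for union and difference of sets, evaluated from left to right, and $\sd$ for symmetric difference. For a set function $g$, let
\[ g(X\mid A)=g(A+X)-g(A-X). \]
This quantity depends on $A$ only through $A-X$. If $g$ is submodular, it is non-increasing in $A$. We use this fact throughout.

\medskip
{\bf An unconstrained formulation.}
Let $\phi(S)=f(S)-(k-1)|S|$. This function is submodular and integer valued, and
\begin{equation}\label{eq:range}
-(k-1)|X|\le\phi(X\mid A)\le|X|.
\end{equation}
In particular, $|\phi(A)-\phi(A')|\le k|A\sd A'|$. A matching $S$ has $\phi(S)=|S|$.

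\begin{lemma}\label{lem:prefix}
\begin{itemize}
\item[(a)] Given $S$, one round of queries finds a matching of size at least $\phi(S)$. Hence $\max_S\phi(S)=\nu$.
\item[(b)] Let $g$ be integer valued and submodular, and let $d$ be an integer with $0\le d\le g(Z)-g(\emptyset)$. There is $Z'\subseteq Z$ with $|Z'|\le d$ and $g(Z')-g(\emptyset)\ge d$.
\end{itemize}
\end{lemma}
\begin{proof}
Order the set, and keep the elements that have a positive marginal value with respect to the preceding prefix. Dropping the other elements can only raise these marginal values. In (a), they all equal $1$, so the kept elements form a matching, and there are at least $\phi(S)$ of them. In (b), stop as soon as the kept marginal values sum to at least $d$.
\end{proof}

{\bf Parameters.}
The following constants depend only on $k$ and $\eps$:
\begin{gather*}
t=\lfloor 2/\eps\rfloor+1,\qquad s_0=1,\qquad s_{a+1}=3k^2s_a^3,\qquad s=s_{2t},\\
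M=20ks^2,\qquad L=M+M^2+\dots+M^t,\\
\beta=\tfrac12(ks+1)^{-2tL},\qquad \gamma=\frac{\eps}{4k(2t+3)},\qquad \delta=\frac{\gamma}{9ks^2L}.
\end{gather*}
We have $2ks\le(2k)^{3^{2t}}$, so $sL\le k^{2^{O(1/\eps)}}$. Let $m\ge2$ be the least integer with
\begin{equation}\label{eq:m}
4(2ks+1)(n+1)^s\,m^L\,e^{-m\beta^2/2}\le 1/3 .
\end{equation}
Then $m=O(\log n)$. Finally, let
\[
\lambda=\frac{\delta}{m^L},\qquad \pi=(\lambda/2)^s,\qquad \kappa=\frac{\gamma\pi}{3ksL},\qquad N=\left\lceil\frac{24sL}{\kappa}+24\ln n\right\rceil .
\]
A \emph{move} is a set $T\subseteq E$ with $1\le|T|\le s$. Applying it replaces the solution $S$ by $S\sd T$.

\medskip
{\bf The smoothed objective.}
Let $Y_0$ contain each element of $E$ independently with probability $\lambda$. Let $Y_{j+1}$ be the union of $m$ independent copies of $Y_j$. For $0\le j\le L$, the set $Y_j$ contains the elements independently, with a common probability in $[\lambda,\delta]$. Define
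\[ \Psi(S)=\sum_{j=1}^L\E\,\phi(S-Y_j). \]
The function $\Psi$ is submodular, $\Psi(\emptyset)=0$, and $\Psi(S)\le L\nu$ for all $S$. We prove the following theorem in Section~\ref{sec:exchange}.

\begin{theorem}\label{thm:exchange}
Let $A,H\subseteq E$ satisfy $\phi(A)\le(2/k-\eps)\nu$, $|A|\le2sL\nu$ and $|H|\le\gamma\nu$. There is a move $T$ disjoint from $H$ with $\Psi(A\sd T)-\Psi(A)\ge10ks$.
\end{theorem}

\section{Parallel local search for polymatroid matching}

Algorithm~\ref{alg} maintains a set $S$, which need not be a matching, and improves $\Psi(S)$ in $N$ phases. Within a phase, $S$ is fixed, and $K$ is the union of the moves drawn so far. For a move $T$, write $P=T-S$ and $Q=T\cap S$. The \emph{score} of $T$ is
\[ G(T,K)=\Psi(P\mid S+K-Q)-\Psi(Q\mid S-K). \]
By submodularity, $G(T,K)$ is non-increasing in $K$.

The algorithm uses estimates $\widehat G(T,K)$. A score is the expectation of a random variable that has absolute value at most $ksL$ and can be sampled with $4L$ queries. Each estimate is the average of $O(\log n)$ fresh samples. There are polynomially many estimates, so by Hoeffding's inequality they are all within $1$ of the true scores with probability at least $1-1/n$. We call such a run \emph{accurate}.

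\begin{algorithm}[t]
\caption{Algorithm for matching in a $k$-polymatroid.}\label{alg}
\begin{algorithmic}[1]
\State $S\gets\emptyset$
\For{$N$ phases}
  \State $\mathcal V\gets$ the set of all moves; \ $K\gets\emptyset$
  \While{$\mathcal V\ne\emptyset$}
    \State Order $\mathcal V$ uniformly at random as $T_1,\dots,T_{|\mathcal V|}$
    \For{$i=0,\dots,|\mathcal V|$ in parallel}
      \State $K_i\gets K+T_1+\dots+T_i$
      \State $\mathcal V_i\gets\{T\in\mathcal V: T\cap K_i=\emptyset,\ \widehat G(T,K_i)\ge2\}$
    \EndFor
    \State $p\gets\min\{i:|\mathcal V_i|\le|\mathcal V|/2\}$
    \State \emph{Draw} $T_1,\dots,T_p$, and \emph{accept} each drawn $T_i$ that lies in $\mathcal V_{i-1}$
    \State $K\gets K_p$; \ $\mathcal V\gets\mathcal V_p$
  \EndWhile
  \State $S\gets S\sd(\text{the union of the moves accepted in this phase})$
  \State Extract a matching from $S$ by Lemma~\ref{lem:prefix}(a)
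\EndFor
\State \Return the largest matching extracted
\end{algorithmic}
\end{algorithm}

\medskip
{\bf High level overview of the approach.}
The accepted moves are compatible, and each one increases $\Psi$ by at least $1$. A phase ends when no move with a good score is left. If $K$ is small at that point, then the scores are close to the true gains at $S+K$, except for moves that meet a small exceptional set. Theorem~\ref{thm:exchange} then implies that $S$ is already good. Otherwise many moves were drawn, and a constant fraction of them are likely to have been accepted.

\medskip
{\bf Analysis of the approximation guarantee.}
We first check that the accepted moves can be applied together.

\begin{lemma}\label{lem:batch}
In an accurate run, a phase that accepts $b$ moves increases $\Psi(S)$ by at least $b$. Moreover, $|S|\le sL\nu$ at all times.
\end{lemma}
\begin{proof}
Let $T^1,\dots,T^b$ be the accepted moves in order, with $P^i=T^i-S$ and $Q^i=T^i\cap S$. Let $K^i$ be the union of the moves drawn before $T^i$ in the phase. Then $K^i$ contains $T^1,\dots,T^{i-1}$ and is disjoint from $T^i$. Also $G(T^i,K^i)\ge1$.

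Perform all of the removals first, and then all of the additions. Removing $Q^i$ changes $\Psi$ by
\[ -\Psi(Q^i\mid S-Q^1-\dots-Q^{i-1})\ge-\Psi(Q^i\mid S-K^i). \]
The set $P^i$ is added to a subset of $S+K^i-Q^i$, so it gains at least $\Psi(P^i\mid S+K^i-Q^i)$. The total change is at least $\sum_iG(T^i,K^i)\ge b$.

It follows that at most $L\nu$ moves are accepted in the whole run. Each adds at most $s$ elements to $S$.
\end{proof}

The next lemma is the reason for smoothing. It shows that a small set $K$ has little effect on the cost of most removals.

\begin{lemma}\label{lem:sens}
Let $K\subseteq A\subseteq E$. There is a set $H'$ with $|H'|\le2ksL|K|/\pi$ such that every $Q\subseteq A-K-H'$ with $|Q|\le s$ satisfies
\[ \Psi(Q\mid A-K)-\Psi(Q\mid A)\le ks+2. \]
\end{lemma}
\begin{proof}
Call $Q\subseteq A-K$ \emph{sensitive} if $|Q|\le s$ and the inequality fails. The empty set is not sensitive. Let $Q_1,\dots,Q_r$ be a maximal family of disjoint sensitive sets, and let $H'$ be their union. It suffices to prove that $r\le2kL|K|/\pi$.

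Let $u_j(Q)=\E\,\phi(Q\mid A-K-Y_j)$ and $w_j(Q)=\E\,\phi(Q\mid A-Y_j)$. The set $Y_j$ meets $Q$ with probability at most $s\delta$. By \eqref{eq:range}, these outcomes contribute at most $L\cdot s\delta\cdot ks\le1$ to the left side of the inequality in the lemma. Hence
\[
\Psi(Q\mid A-K)-\Psi(Q\mid A)\le1+\sum_{j=1}^L\big(u_j(Q)-w_j(Q)\big)\le1+ks+\sum_{j=1}^{L-1}\big(u_j(Q)-w_{j+1}(Q)\big),
\]
where the second step uses $u_L(Q)-w_1(Q)\le ks$. So the last sum exceeds $1$ for each $Q_i$. It remains to show that, for every $1\le j<L$,
\begin{equation}\label{eq:sens}
\sum_{i=1}^r\big(u_j(Q_i)-w_{j+1}(Q_i)\big)\le2k|K|/\pi .
\end{equation}

Let $Y$ and $Y'$ be independent copies of $Y_j$. The event that $Q_i\cap Y=\emptyset$ and $Q_i\subseteq Y'$ has probability at least $(\lambda/2)^s=\pi$. Thin it with an independent coin so that its probability is exactly $\pi$, and say that $i$ is \emph{chosen} when the thinned event occurs. Let $F$ be the union of the chosen sets. Then $F\subseteq A-K-Y$ and $F\subseteq Y'$. Removing the chosen sets one at a time gives
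\begin{align*}
\phi(F\mid A-K-Y)&\ge\sum_{i\text{ chosen}}\phi(Q_i\mid A-K-Y),\\
\phi(F\mid A-Y)&\le\sum_{i\text{ chosen}}\phi(Q_i\mid A-Y-Y').
\end{align*}
The two left sides differ by at most $2k|K|$. The terms with index $i$ depend only on $Y-Q_i$ and $Y'-Q_i$, so they are independent of whether $i$ is chosen. Taking expectations,
\[ \pi\sum_{i=1}^r\big(u_j(Q_i)-\E\,\phi(Q_i\mid A-Y-Y')\big)\le2k|K|. \]
We can couple $Y+Y'$ to be a subset of $Y_{j+1}$. Thus $\E\,\phi(Q_i\mid A-Y-Y')\le w_{j+1}(Q_i)$, and \eqref{eq:sens} follows.
\end{proof}

\begin{lemma}\label{lem:long}
In an accurate run, a phase that starts with $\phi(S)\le(2/k-2\eps)\nu$ draws at least $N_0=\lceil\kappa\nu/s\rceil$ moves.
\end{lemma}
\begin{proof}
Suppose not. Then the final set $K$ of the phase has $|K|\le\kappa\nu$. Let $A=S+K$. Since $\kappa\le\eps$, we have $\phi(A)\le\phi(S)+|K|\le(2/k-\eps)\nu$. By Lemma~\ref{lem:batch}, $|A|\le2sL\nu$. Take $H'$ from Lemma~\ref{lem:sens} and let $H=H'+K$. Then $|H|\le3ksL|K|/\pi\le\gamma\nu$.

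Let $T$ be the move given by Theorem~\ref{thm:exchange}. It avoids $K$, so $P=T-S=T-A$ and $Q=T\cap S=T\cap A$. Since $A-K=S-K$,
\[
G(T,K)=\big[\Psi(A\sd T)-\Psi(A)\big]-\big[\Psi(Q\mid A-K)-\Psi(Q\mid A)\big]\ge10ks-(ks+2)\ge3 .
\]
By monotonicity, $G(T,K')\ge3$ for all $K'\subseteq K$. So $T$ was never removed from $\mathcal V$, which contradicts the end of the phase.
\end{proof}

\begin{lemma}\label{lem:approx}
With probability at least $1-2/n$, the output has size at least $(2/k-2\eps)\nu$.
\end{lemma}
\begin{proof}
Reveal each random order one move at a time. The move $T_i$ is drawn exactly when $\mathcal V_0,\dots,\mathcal V_{i-1}$ all have size greater than $|\mathcal V|/2$. These sets are determined by $T_1,\dots,T_{i-1}$ and the samples used to compute them. The set $\mathcal V_{i-1}$ contains none of $T_1,\dots,T_{i-1}$, and $T_i$ is uniform among the remaining moves. So, given the past, each drawn move is accepted with probability at least $1/2$.

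Call a phase \emph{lucky} if at least $N_0/4$ of its first $N_0$ draws are accepted. If the phase makes fewer than $N_0$ draws, we count the missing draws as accepted. The count is at most $N_0$ and has conditional mean at least $N_0/2$. Hence each phase is lucky with probability at least $1/3$, given the earlier phases. By a Chernoff bound, at least $N/6$ phases are lucky, except with probability $e^{-N/24}\le1/n$.

Suppose that this happens and that the run is accurate. If every phase started with $\phi(S)\le(2/k-2\eps)\nu$, then Lemmas~\ref{lem:batch} and~\ref{lem:long} would give a final value $\Psi(S)\ge NN_0/24>L\nu$. This is impossible. So $\phi(S)>(2/k-2\eps)\nu$ at some point, and the matching extracted from that set is large enough.
\end{proof}

{\bf Analysis of the number of rounds.}
An iteration of the while loop takes one round and $O(n^{2s}\log n)$ queries, and it at least halves $|\mathcal V|$. A phase therefore takes $O(\log n)$ rounds. There are $N=O(m^{sL})=O(\log^{sL}n)$ phases, for a total of $O(\log^{sL+1}n)$ rounds. The remaining work consists of sampling, random ordering, prefix unions and counting, all of which take polylogarithmic depth. Together with Lemma~\ref{lem:approx}, this proves Theorem~\ref{thm:main}, given Theorem~\ref{thm:exchange}.

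\section{Improving moves for the smoothed objective}\label{sec:exchange}

This section proves Theorem~\ref{thm:exchange}. The constructions here are used only in the analysis. Fix $A$ and $H$ as in the theorem, and let $B$ be a maximum matching. We write
\[ \Gamma(X,T,W)=\phi\big((X\sd T)-W\big)-\phi(X-W) \]
for the gain of $T$ at $X$ when $W$ is deleted.

\medskip
{\bf High level overview of the approach.}
We replace the distributions $Y_j$ by a finite tree of samples. We then move from $A$ toward $B$ through at most $2t$ large sets, called layers, until a single element gives a gain on many levels of the tree. Going back through the layers, we replace each of them by a bounded subset. The result is a move that works at a constant fraction of the nodes of suitable subtrees. Finally, the sampling guarantee converts this into a gain in expectation.

\medskip
{\bf The tree of samples.}
Consider a complete $m$-ary tree with its leaves at level $0$ and its root at level $L$. A node counts as being below itself. Give each leaf $u$ an independent copy $W_u$ of $Y_0\cap(A+B)$. For an internal node $u$, let $W_u$ be the union of the sets of its children. The children of a node at level $j+1$ then carry independent copies of $Y_j\cap(A+B)$. Let $R$ be the set at the root.

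For a move $T\subseteq A+B$ with $P=T-A$ and $Q=T\cap A$, define
\[
a_T(Y)=\phi\big(P\mid A-(Y-T)\big),\qquad c_T(Y)=-\phi\big(Q\mid A+P-(Y-T)\big).
\]
The function $a_T$ is non-decreasing in $Y$, and $c_T$ is non-increasing. By \eqref{eq:range}, their values are integers in $[-ks,ks]$, and lie in intervals of lengths $k|P|$ and $k|Q|$ respectively. Also $|a_T+c_T|\le ks$. If $Y\cap T=\emptyset$, then $a_T(Y)+c_T(Y)=\Gamma(A,T,Y)$.

\begin{lemma}\label{lem:tree}
There is an outcome of the sets $W_u$ with the following properties.
\begin{itemize}
\item[(a)] $|R|\le\gamma\nu$.
\item[(b)] For every move $T\subseteq A+B$, every $g\in\{a_T,c_T\}$, every integer $x\in[-ks,ks]$ and every node at a level $j+1\ge1$, the fraction of its children $u$ with $g(W_u)\ge x$ is within $\beta/2$ of $\Pr[g(Y_j)\ge x]$.
\end{itemize}
\end{lemma}
\begin{proof}
We have $\E|R|\le\delta|A+B|\le3sL\delta\nu\le\gamma\nu/3$, so (a) fails with probability at most $1/3$. Part (b) consists of at most $2(2ks+1)(n+1)^sm^L$ conditions. By Hoeffding's inequality, each fails with probability at most $2e^{-m\beta^2/2}$. By \eqref{eq:m}, part (b) fails with probability at most $1/3$.
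\end{proof}

We fix such an outcome. Let $U=(A\sd B)-H-R$. The move that we construct will be a subset of $U$.

\medskip
{\bf Constructing the layers.}
Let $v$ be a node and $X$ a set. A \emph{layer for $X$ below $v$} is a possibly empty subset of $U$ of one of the following two kinds.
\begin{itemize}
\item A \emph{removal layer} is a set $D\subseteq X$ such that $\phi(q\mid X-D-W_u)\le0$ for all $q\in D$ and all $u$ below $v$. Thus removing an element of $D$ from a superset of $X-D-W_u$ never decreases $\phi$.
\item An \emph{addition layer} is a set $Z$ disjoint from $X$ such that $\phi(X+Z'-W_u)=\phi(X-W_u)$ for all $Z'\subseteq Z$ and all $u$ below $v$.
\end{itemize}
Let $h_1=L$ and $h_{i+1}=h_i-M^i$, so that $h_{t+1}=0$.

\begin{lemma}\label{lem:layers}
There are an index $i\le t$, a node $v$ at level $h_i$, disjoint sets $\Lambda_1,\dots,\Lambda_r\subseteq U$ with $r\le2t$, and an element $e\in U$ outside these sets, with the following properties. Let $A_0=A$ and $A_a=A_{a-1}\sd\Lambda_a$. Let $\tau_j=1$ for $h_{i+1}<j\le h_i$, and $\tau_j=0$ for $1\le j\le h_{i+1}$.
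\begin{itemize}
\item[(a)] Each $\Lambda_a$ is a layer for $A_{a-1}$ below $v$.
\item[(b)] For at least half of the leaves below $v$, the ancestor $u$ of the leaf at level $j$ satisfies $\Gamma(A_r,\{e\},W_u)\ge\tau_j$ for all $1\le j\le h_i$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $B'=A\sd U$. We start with $X=A$ and with $v_1$ equal to the root. For $i=1,\dots,t$, stage $i$ performs the two steps below, unless it stops. Each step only changes elements of $X\sd B'\subseteq U$, and no element is changed twice.

\smallskip
\emph{Removal step.} Let $W=W_{v_i}$. If some $q\in X-B'$ has $\phi(q\mid X-W)\le-1$, stop with $e=q$ and $v=v_i$. Removing $q$ gains at least $1$ at every node below $v_i$, so (b) holds.

Otherwise, every $q\in X-B'$ has a non-negative marginal value on all subsets of $X-W$. Let $D$ be a maximal subset of $X-B'$ with $\phi(X-D-W)=\phi(X-W)$. Then $\phi(q\mid X-D-W)=0$ for all $q\in D$, so $D$ is a removal layer below $v_i$. By maximality and integrality,
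\begin{equation}\label{eq:maxD}
\phi(q\mid X-D-W)=1\quad\text{for all }q\in X-B'-D.
\end{equation}
Replace $X$ by $X-D$.

\smallskip
\emph{Addition step.} If some $z\in B'-X$ has $\phi(z\mid X)=1$, stop with $e=z$ and $v=v_i$. Adding $z$ gains $1$ at every node, so (b) holds.

Otherwise, every $z\in B'-X$ has a non-positive marginal value on all supersets of $X$. Let $Z^+$ be a maximal subset of $B'-X$ with $\phi(X+Z^+)=\phi(X)$. Each $z\in Z^+$ has marginal value $0$ at $X+Z^+$, and hence marginal value $0$ or $1$ on every subset of $X+Z^+$. By maximality and integrality,
\begin{equation}\label{eq:maxZ}
\phi(z\mid X+Z^+)\le-1\quad\text{for all }z\in B'-X-Z^+ .
\end{equation}

Consider the nodes below $v_i$ at level $h_{i+1}$. Suppose that, at one of them, say $u$, at least half of the elements $z\in Z^+$ have $\phi(z\mid X-W_u)=0$. Let $Z$ consist of these elements, and set $v_{i+1}=u$. Each $z\in Z$ has marginal value exactly $0$ on every set between $X-W_u$ and $X+Z$. So $Z$ is an addition layer below $v_{i+1}$. Replace $X$ by $X+Z$ and go to the next stage.

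If there is no such node, then by averaging some $z\in Z^+$ has $\phi(z\mid X-W_u)=1$ for more than half of these nodes $u$. The marginal value of $z$ is then $1$ at their ancestors as well, and it is non-negative at every node. Stop with $e=z$ and $v=v_i$. Again (b) holds.

\smallskip
A layer below a node is also a layer below each of its descendants. So (a) holds whenever the procedure stops. It remains to show that it does stop.

Let $\rho=2\gamma\nu$, so that $|H|+|R|\le\rho$ and $\phi(B')\ge\nu-k\rho$. An addition step leaves $\phi(X)$ unchanged. A removal step leaves $\phi(X-W)$ unchanged for some $W\subseteq R$, so it increases $\phi(X)$ by at most $2k\rho$. Therefore, at all times and for every $W\subseteq R$,
\begin{equation}\label{eq:gap}
\phi(B'-W)-\phi(X-W)\ge\theta,\qquad\text{where }\ \theta=(1-2/k+\eps)\nu-(2t+3)k\rho .
\end{equation}

Consider a stage that does not stop. Let $X$ be the set between its two steps, and let $n^+=|B'-X|\le\nu$ and $n^-=|X-B'|$. Let $W=W_{v_i}$. By \eqref{eq:maxD}, removing $X-B'$ from $X-W$ decreases $\phi$ by $n^-$. Adding $B'-X$ afterwards increases $\phi$ by at most $n^+$. So \eqref{eq:gap} gives
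\[ n^-\le n^+-\theta . \]
By \eqref{eq:maxZ}, adding $B'-X$ to $X$ decreases $\phi$ by at least $n^+-|Z^+|$. Removing $X-B'$ afterwards increases $\phi$ by at most $(k-1)n^-$. So \eqref{eq:gap}, applied with the empty set, gives
\[
|Z^+|\ge\theta+n^+-(k-1)n^-\ge k\theta-(k-2)n^+\ge k\theta-(k-2)\nu=k\eps\nu/2\ge\eps\nu .
\]
Every completed stage therefore adds at least $\eps\nu/2$ new elements of $B$. Since $t\eps/2>1$, not all $t$ stages can be completed.
\end{proof}

From now on, $i$, $v$ and the values $\tau_j$ are those of Lemma~\ref{lem:layers}, and $h=h_i$.

\medskip
{\bf Shrinking the layers.}
At a single node, a bounded part of a layer is enough to preserve the gain of a bounded move. The next lemma shows that the same part also works at the descendants of that node, as long as one monotone statistic is unchanged.

\begin{lemma}\label{lem:witness}
Let $\Lambda$ be a layer for $X$ below $v$, and let $T\subseteq U-\Lambda$. There is a function $\sigma$ on the nodes below $v$ that takes at most $k|T|+1$ values, never decreases from a node to its parent, and has the following property. For every node $w$ below $v$, there is $\Lambda_w\subseteq\Lambda$ with $|\Lambda_w|\le k|T|$ such that
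\[ \Gamma(X,T+\Lambda',W_u)\ge\Gamma(X\sd\Lambda,T,W_u) \]
whenever $u$ is below $w$, $\sigma(u)=\sigma(w)$, and $\Lambda_w\subseteq\Lambda'\subseteq\Lambda$.
\end{lemma}
\begin{proof}
Let $P=T-X$ and $Q=T\cap X$. The sets $W_u$ are disjoint from $T$ and $\Lambda$, and $W_u\subseteq W_w$ when $u$ is below $w$. In both cases below, the claims about the range and monotonicity of $\sigma$ follow from \eqref{eq:range} and submodularity.

\smallskip
\emph{Case 1: $\Lambda=Z$ is an addition layer.} By the definition of a layer, every $Z'\subseteq Z$ satisfies
\[ \Gamma(X,T+Z',W_u)=-\phi(Q\mid X+Z'-W_u)+\phi(P\mid X+Z'-Q-W_u). \]
For $Z'=Z$, the right side is $\Gamma(X+Z,T,W_u)$. The second term can only grow when $Z$ is replaced by a subset. Set $\sigma(u)=\phi(Q\mid X+Z-W_u)$. It suffices to ensure that $\phi(Q\mid X+Z'-W_u)\le\sigma(u)$.

Consider
\[ g(Z')=-\phi(Q\mid X+Z'-W_w)=\phi(X-Q-W_w+Z')-\phi(X-W_w). \]
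The first expression shows that $0\le g(Z)-g(\emptyset)\le k|Q|$. The second shows that $g$ is submodular. By Lemma~\ref{lem:prefix}(b), there is $\Lambda_w\subseteq Z$ of size at most $k|Q|$ with $g(\Lambda_w)\ge g(Z)$. For $u$ and $Z'=\Lambda'$ as in the statement,
\[ \phi(Q\mid X+Z'-W_u)\le\phi(Q\mid X+\Lambda_w-W_w)\le\sigma(w)=\sigma(u). \]

\smallskip
\emph{Case 2: $\Lambda=D$ is a removal layer.} For $D'\subseteq D$,
\begin{align*}
\Gamma(X,T+D',W_u)&=\phi(P\mid X-W_u)-\phi(D'\mid X+P-W_u)-\phi(Q\mid X+P-D'-W_u),\\
\Gamma(X-D,T,W_u)&=\phi(P\mid X-D-W_u)-\phi(Q\mid X+P-D-W_u).
\end{align*}
The marginal value of $Q$ in the first line is at most the one in the second. Set $\sigma(u)=\phi(P\mid X-W_u)$. It suffices to ensure that
\begin{equation}\label{eq:need}
-\phi(D'\mid X+P-W_u)\ge\phi(P\mid X-D-W_u)-\sigma(u).
\end{equation}

Let $d=\phi(P\mid X-D-W_w)-\sigma(w)$, so that $0\le d\le k|P|$. Consider
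\[ g(D')=-\phi(D'\mid X+P-W_w)=\phi(X+P-W_w-D')-\phi(X+P-W_w). \]
This function is submodular and $g(\emptyset)=0$. Since $D$ is a removal layer, $g$ is non-decreasing, and
\[ g(D)=d+\phi(X-D-W_w)-\phi(X-W_w)\ge d. \]
By Lemma~\ref{lem:prefix}(b), there is $\Lambda_w\subseteq D$ of size at most $d$ with $g(\Lambda_w)\ge d$. For $u$ and $D'=\Lambda'$ as in the statement, the left side of \eqref{eq:need} is at least $g(D')\ge d$. The right side is at most $d$, because $W_u\subseteq W_w$ and $\sigma(u)=\sigma(w)$.
\end{proof}

We say that a pair $(X,T)$ is \emph{$(b,\alpha)$-good} if $\{1,\dots,h\}$ can be partitioned into at most $b$ intervals so that the following holds. For each interval $I$, there is a node $w$ below $v$ at level $\max I$, and at least an $\alpha$ fraction of the leaves below $w$ are \emph{marked}. For every marked leaf and every $j\in I$, the ancestor $u$ of the leaf at level $j$ satisfies $\Gamma(X,T,W_u)\ge\tau_j$. Different intervals may use unrelated nodes and markings.

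\begin{lemma}\label{lem:good}
There is a move $T\subseteq U$ such that $(A,T)$ is $(s,\beta)$-good.
\end{lemma}
\begin{proof}
We prove the following for $a=0,\dots,r$, by induction. There is a set $T$ with
\[ e\in T\subseteq\{e\}+\Lambda_{r-a+1}+\dots+\Lambda_r,\qquad |T|\le s_a, \]
such that $(A_{r-a},T)$ is $(s_a,\alpha_a)$-good, where $\alpha_a=\frac12(ks+1)^{-aL}$. The case $a=r\le2t$ gives the lemma. The case $a=0$ is Lemma~\ref{lem:layers}(b).

For the inductive step, apply Lemma~\ref{lem:witness} with $X=A_{r-a-1}$, $\Lambda=\Lambda_{r-a}$ and the current $T$. Consider an interval $I$ with its node $w$. Each marked leaf determines the sequence of values of $\sigma$ at its ancestors on the levels in $I$. There are at most $(ks+1)^L$ possible sequences. Keep only the marked leaves that have the most common one. They form at least an $\alpha_{a+1}$ fraction of the leaves below $w$.

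The common sequence is monotone. So $I$ splits into at most $k|T|+1$ subintervals on which it is constant. For each subinterval $I'$, choose a node $w'$ below $w$ at level $\max I'$ such that at least an $\alpha_{a+1}$ fraction of the leaves below $w'$ were kept. Such a node exists by averaging. These leaves are the marked leaves for $I'$. Each of their ancestors $u$ at a level in $I'$ is below $w'$ and has $\sigma(u)=\sigma(w')$.

Let $\Lambda'$ be the union of the sets $\Lambda_{w'}$ over all subintervals of all intervals. By Lemma~\ref{lem:witness}, each such $u$ satisfies
\[ \Gamma(X,T+\Lambda',W_u)\ge\Gamma(A_{r-a},T,W_u)\ge\tau_j, \]
where $j$ is its level. There are at most $s_a(ks_a+1)\le2ks_a^2\le s_{a+1}$ subintervals, and
\[ |T+\Lambda'|\le s_a+ks_a\cdot2ks_a^2\le s_{a+1}. \qedhere \]
\end{proof}

{\bf From the tree to the expectation.}
Let $T$ be the move from Lemma~\ref{lem:good}. It is disjoint from $H$ and $R$. Let $\bar a_j=\E\,a_T(Y_j)$ and $\bar c_j=\E\,c_T(Y_j)$. Let $J$ consist of the levels in $\{1,\dots,h\}$ that are not the top level of their interval. At most $s$ of the levels $1,\dots,h$ lie outside $J$.

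\begin{lemma}\label{lem:typical}
For every $j\in J$, we have $\bar a_{j+1}+\bar c_{j-1}\ge\tau_j-2ks\beta$.
\end{lemma}
\begin{proof}
Let $w$ be the node of the interval that contains $j$. At least a $\beta$ fraction of the level-$j$ nodes below $w$ are ancestors of marked leaves. Since $j$ is less than the level of $w$, some node at level $j+1$ has at least $\beta m$ such children. Each of these children $u$ satisfies $a_T(W_u)+c_T(W_u)\ge\tau_j$. Choose one that minimizes $a_T(W_u)$, and let $x=a_T(W_u)$ and $y=c_T(W_u)$.

By Lemma~\ref{lem:tree}(b), $\Pr[a_T(Y_j)\ge x]\ge\beta/2$. The function $a_T$ is non-decreasing, and $Y_{j+1}$ is a union of $m$ independent copies of $Y_j$. Hence
\[ \Pr[a_T(Y_{j+1})<x]\le e^{-m\beta/2}\le e^{-1/\beta}\le\beta, \]
where we used $m\beta^2/2\ge1$, a consequence of \eqref{eq:m}. Thus $\bar a_{j+1}\ge x-ks\beta$.

The function $c_T$ is non-increasing, so every child $u'$ of $u$ has $c_T(W_{u'})\ge y$. By Lemma~\ref{lem:tree}(b), $\Pr[c_T(Y_{j-1})<y]\le\beta/2$. Thus $\bar c_{j-1}\ge y-ks\beta$. Since $x+y\ge\tau_j$, the lemma follows.
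\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exchange}]
The sequence $\bar a_j$ is non-decreasing and the sequence $\bar c_j$ is non-increasing. By the bounds on their ranges,
\[ \sum_{j\in J}\big[(\bar a_{j+1}-\bar a_j)+(\bar c_{j-1}-\bar c_j)\big]\le k|T|\le ks . \]
We also have $\sum_{j\in J}\tau_j\ge M^i-s$ and $2ks\beta L\le1$. So Lemma~\ref{lem:typical} gives
\[ \sum_{j\in J}(\bar a_j+\bar c_j)\ge M^i-s-1-ks . \]
At most $s+(L-h)\le s+2M^{i-1}$ of the levels $1,\dots,L$ lie outside $J$. Each of them has $\bar a_j+\bar c_j\ge-ks$.

Finally, $\Gamma(A,T,Y_j)=a_T(Y_j)+c_T(Y_j)$ unless $Y_j$ meets $T$. This happens with probability at most $s\delta$, and then the two sides differ by at most $2ks$. Over all levels, the resulting error is at most $2ks^2\delta L\le1$. Therefore
\begin{align*}
\Psi(A\sd T)-\Psi(A)&=\sum_{j=1}^L\E\,\Gamma(A,T,Y_j)\\
&\ge M^i-s-ks-2-ks(s+2M^{i-1})\\
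&\ge M^{i-1}(M-2ks)-4ks^2\ \ge\ 10ks . \qedhere
\end{align*}
\end{proof}

\appendix
\section{Proof of Corollary~\ref{cor:apps}}

For matroid $k$-parity, let $E$ be the set of blocks, and let $f(S)$ be the rank of the union of the blocks in $S$. This is a $k$-polymatroid whose matchings are the feasible solutions. The case $k=2$ is matroid parity.

A $k$-matchoid consists of matroids with ground sets $E_\ell\subseteq E$ and rank functions $r_\ell$, where each element $e$ lies in $d_e\le k$ of the ground sets. A set $S$ is feasible if $S\cap E_\ell$ is independent for every $\ell$. These sets are the matchings of the $k$-polymatroid
\[ f(S)=\sum_\ell r_\ell(S\cap E_\ell)+\sum_{e\in S}(k-d_e). \]
The intersection of $k$ matroids is a special case. In each of these problems, a value query takes one round of rank queries, so Theorem~\ref{thm:main} applies.

For the last item, let $f$ be a $2$-polymatroid. A set $S$ is spanning if $f(S)=f(E)$. In that case $f(E)-|S|=\phi(S)\le\nu$, so the minimum size of a spanning set is at least $f(E)-\nu\ge\nu$. Compute a matching $I$ with $|I|\ge(1-\eps)\nu$. Order $E$ with $I$ first, and in one more round keep the elements whose marginal value for $f$ on the preceding prefix is positive. By submodularity, the kept set is spanning. Its size is at most
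\[ |I|+\big(f(E)-2|I|\big)\le f(E)-\nu+\eps\nu\le(1+\eps)\big(f(E)-\nu\big). \]
\hfill$\square$

\begin{thebibliography}{KUW88}

\bibitem[BRS19]{BRS19}
E.~Balkanski, A.~Rubinstein, and Y.~Singer.
An optimal approximation for submodular maximization under a matroid constraint in the adaptive complexity model.
In \emph{STOC}, 2019.

\bibitem[BT25]{BT25}
J.~Blikstad and T.-W. Tu.
Efficient matroid intersection via a batch-update auction algorithm.
In \emph{SOSA}, 2025. arXiv:2410.14901.

\bibitem[CCK21]{CCK21}
D.~Chakrabarty, Y.~Chen, and S.~Khanna.
A polynomial lower bound on the number of rounds for parallel submodular function minimization and matroid intersection.
In \emph{FOCS}, 2021. arXiv:2111.07474.

\bibitem[CQ19]{CQ19}
C.~Chekuri and K.~Quanrud.
Parallelizing greedy for submodular set function maximization in matroids and beyond.
In \emph{STOC}, 2019. arXiv:1811.12568.

\bibitem[ENV19]{ENV19}
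A.~Ene, H.~L. Nguy\~{\^{e}}n, and A.~Vladu.
Submodular maximization with matroid and packing constraints in parallel.
In \emph{STOC}, 2019.

\bibitem[HM26]{HM26}
M.~Hajiaghayi and D.~Mittal.
Settling the approximability of $k$-set packing, $k$-dimensional matching, and $k$-matroid intersection.
arXiv:2612.07662, 2026.

\bibitem[JK82]{JK82}
P.~M. Jensen and B.~Korte.
Complexity of matroid property algorithms.
\emph{SIAM J. Comput.}, 11(1):184--190, 1982.

\bibitem[KUW88]{KUW88}
R.~M. Karp, E.~Upfal, and A.~Wigderson.
The complexity of parallel search.
\emph{J. Comput. Syst. Sci.}, 36(2):225--253, 1988.

\bibitem[Law76]{Law76}
E.~L. Lawler.
\emph{Combinatorial Optimization: Networks and Matroids}.
Holt, Rinehart and Winston, 1976.

\bibitem[Lov80]{Lov80}
L.~Lov\'asz.
Matroid matching and some applications.
\emph{J. Combin. Theory Ser. B}, 28(2):208--236, 1980.

\bibitem[Lov81]{Lov81}
L.~Lov\'asz.
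The matroid matching problem.
In \emph{Algebraic Methods in Graph Theory}, pages 495--517. North-Holland, 1981.

\bibitem[LSV13]{LSV13}
J.~Lee, M.~Sviridenko, and J.~Vondr\'ak.
Matroid matching: the power of local search.
\emph{SIAM J. Comput.}, 42(1):357--379, 2013.

\bibitem[NSV94]{NSV94}
H.~Narayanan, H.~Saran, and V.~V. Vazirani.
Randomized parallel algorithms for matroid union and intersection, with applications to arborescences and edge-disjoint spanning trees.
\emph{SIAM J. Comput.}, 23(2):387--397, 1994.

\bibitem[Qua24]{Qua24}
K.~Quanrud.
Adaptive sparsification for matroid intersection.
In \emph{ICALP}, 2024.

\end{thebibliography}
\end{document}
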